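\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Critical first-passage percolation from a boundary point]{A short proof of the limit theorem for critical first-passage percolation from a boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Give each site of the triangular lattice passage time $0$ or $1$ by a fair coin toss, and let $c_n^+$ be the time needed to travel from the origin to distance $n$ within the upper half-plane. Jiang and Yao showed that $c_n^+/\log n\to\sqrt3/(2\pi)$ almost surely and in expectation, and that $\Var(c_n^+)/\log n\to 2\sqrt3/\pi-9/\pi^2$. We give a simpler proof of all three limits. A parity map, defined on any finite connected graph, turns passage times into numbers of color changes. The contributions of different scales then have summable covariances, and one bounded SLE$_6$ martingale yields both constants.
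\end{abstract}
\maketitle

\section{Introduction}
First-passage percolation (FPP) goes back to Hammersley and Welsh \cite{HW65}; see \cite{ADH17} for a survey. In the critical Bernoulli model in the plane, passage times grow only logarithmically with distance. On the triangular lattice the constants in this growth are known. Yao \cite{Yao18} found them for paths from an interior point, and Jiang and Yao \cite{JY19} for paths from a boundary point. The purpose of this paper is to simplify the proof of the boundary result.

Let $\mathcal T$ be the triangular lattice with sites $\mathbf V=\mathbb Z+e^{i\pi/3}\mathbb Z$, and put $\mathbf V^+=\{v\in\mathbf V:\mathrm{Im}(v)\ge0\}$. We identify a site with the face of the dual hexagonal lattice $\mathcal H$ that contains it. Under $P$, the variables $\omega(v)$, $v\in\mathbf V$, are independent and uniform on $\{0,1\}$. A \textbf{path} is a finite sequence of distinct sites, each adjacent to the next. Its \textbf{passage time} is the sum of $\omega$ over all its sites.

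We use the discretization of \cite{JY19}. The set $B^+(0,n)\subset\mathbf V^+$ is the minimal connected union of hexagons covering $\{z:|z|\le n,\ \mathrm{Im}(z)\ge0\}$. Its outer boundary $\Delta_oB^+(0,n)$ consists of the hexagons outside it that are adjacent to a hexagon of $\mathbf V^+$ meeting the half-circle of radius $n$. Call a site of $B^+(0,n)$ \textbf{terminal} if it has a neighbor in $\Delta_oB^+(0,n)$, and let $c_n^+$ be the least passage time of a path in $B^+(0,n)$ from $0$ to a terminal site. Set
\[\mu:=\frac{\sqrt3}{2\pi},\qquad \nu:=\frac{2\sqrt3}{\pi}-\frac9{\pi^2}.\]

\begin{theorem}[Jiang and Yao \cite{JY19}]\label{thmmain}
\[\lim_{n\to\infty}\frac{c_n^+}{\log n}=\mu\ \text{ a.s.},\qquad \lim_{n\to\infty}\frac{Ec_n^+}{\log n}=\mu,\qquad \lim_{n\to\infty}\frac{\Var(c_n^+)}{\log n}=\nu.\]
\end{theorem}

Like \cite{Yao18} and \cite{JY19}, we replace the passage time by a count of interfaces and evaluate the count in the scaling limit. We also keep their standard percolation inputs: RSW, the BK inequality, the half-plane three-arm bound, and convergence to SLE$_6$. No lemma of either paper is used. There are three simplifications.

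First, the earlier proof identifies the passage time with a maximal number of disjoint half-circuits, and then switches colors between successive extremal half-circuits. We color each site by the parity of its passage time from $0$ (Lemma \ref{lemparity}). This version of the color switching idea \cite{ADA99,Smi01,Yao18} needs neither circuits nor planarity.

Second, the variance is treated in \cite{JY19} by adapting the martingale method of Kesten and Zhang \cite{KZ97}, through half-plane versions of Lemmas 3.7--3.10 and Proposition 3.11 of \cite{Yao18}. The almost sure limit takes a further argument from \cite{Yao14}. We sort the interfaces by their outer radius, which writes the count as a sum of variables with exponentially decaying covariances (Lemma \ref{lemcov}). The variance then passes to the limit by dominated convergence, and the strong law follows from Chebyshev's inequality.

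Third, the constants are obtained in \cite{JY19} from the law of the conformal radii of nested half-loops. This uses a time change from \cite{Law15}, the formula of Schramm, Sheffield and Wilson \cite{SSW09} for CLE$_{24/5}$, and renewal theorems for the mean and variance. We put the count itself into a bounded martingale and differentiate the optional stopping identity twice, so none of these results is needed.

Several ideas in the last step have earlier sources. The alternating visits of SLE$_6$ to the two half-lines were counted to first order by Curien \cite{Cur15}. The constant $\mu$ also follows from the work of Hongler and Smirnov \cite{HS11}, on which \cite{JY19} bases a second proof of the first two limits. Our coordinate $X_t$ is the one used to derive Cardy's formula from SLE \cite{LSW01}, here with moving endpoints. Hypergeometric martingales of the kind we use appear in \cite{LSW01} and \cite{SSW09}.

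Section \ref{secpre} contains the discrete arguments and the facts about SLE$_6$ that we need. The constants are computed in Section \ref{secsle}. Section \ref{seclimit} connects the discrete and continuum counts, and Section \ref{secproof} proves Theorem \ref{thmmain}.

\section{Preliminaries}\label{secpre}
\subsection{Half-loops and discrete estimates}
We begin with the parity map. Let $G$ be a finite connected graph with a root $0$. For $\omega\in\{0,1\}^G$, let $T(v)$ be the least passage time of a path in $G$ from $0$ to $v$. For a coloring $\sigma\in\{0,1\}^G$, let $d_\sigma(v)$ be the least number of color changes along such a path.

\begin{lemma}\label{lemparity}
Define $\sigma(v):=T(v)\bmod 2$. Then $T(v)=\sigma(0)+d_\sigma(v)$ for all $v$, and $\omega\mapsto\sigma$ is a bijection of $\{0,1\}^G$.
\end{lemma}
\begin{proof}
The function $T$ is smallest at the root, and
\begin{equation}\label{eqrec}
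T(0)=\omega(0),\qquad T(v)=\omega(v)+\min_{u\sim v}T(u)\quad(v\ne0).
\end{equation}
So its values at neighbors differ by at most $1$, and they differ exactly when the colors do. The number of color changes along a path from $0$ to $v$ is therefore the total variation of $T$ along it. This is at least $T(v)-T(0)$, with equality for a path of least passage time, since $T$ is nondecreasing along such a path. This proves the formula. Now $\sigma$ determines $T$, and $T$ determines $\omega$ by \eqref{eqrec}. The map is thus injective, and hence bijective.
\end{proof}

From now on $\sigma$ is a coloring of $\mathbf V^+$ by independent fair coins, with $0$ called blue and $1$ yellow. The letters $c,C$ denote positive constants whose values may change. We use two standard estimates for the annulus $A=\{z:r\le|z-x|\le R\}$, where $1\le r<R$. For all $x\in\mathbb C$, RSW theory gives
\begin{equation}\label{eqone}
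P(\text{a blue path crosses }A)\le C(r/R)^c.
\end{equation}
For all $x\in\mathbb R$, the half-plane three-arm bound states that
\begin{equation}\label{eqthree}
P(\text{three disjoint monochromatic paths in $\mathbf V^+$ cross }A)\le C(r/R)^2.
\end{equation}
See \cite{Wer09}, in particular its first exercise sheet, or \cite{Nol08}, in particular Theorem 24 and quasi-multiplicativity.

Let $D$ be the union of the closed hexagons of $\mathbf V^+$. Removing the lowest vertex $o$ of the hexagon $0$ splits the zigzag line $\partial D$ into a left side $\partial^-$ and a right side $\partial^+$. An \textbf{interface edge} is an edge of $\mathcal H$ between two hexagons of $D$ with different colors. A \textbf{half-loop} is a simple curve of interface edges from $\partial^-$ to $\partial^+$. A vertex of $\mathcal H$ lies on at most two interface edges, and on at most one if it belongs to $\partial D$. So the half-loops are disjoint. Each separates $0$ from $\infty$ in $D$, so they are nested. For $r\ge1$ and integers $j\ge1$, define
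\[N(r):=\text{the number of half-loops contained in }\{|z|<r\},\qquad Y_j:=N(e^j)-N(e^{j-1}).\]
Note that $N(1)\le1$. Since $\partial D\cap\{|z|<r\}$ is connected, the disk $\{|z|<r\}$ contains the bounded region cut off by any half-loop that it contains.

Color the hexagons just below $\partial^-$ blue and those just below $\partial^+$ yellow. Starting from $o$ and following the edges in $D$ that separate the two colors, we obtain an infinite simple curve $\xi$, the \textbf{exploration path}. A time $t$ is a \textbf{switch} if, for some $s<t$, the curve is on opposite sides at times $s$ and $t$ and on neither side in between.

The piece of $\xi$ between such times $s$ and $t$ is a half-loop. Conversely, $\xi$ must meet every half-loop. It then runs through all of it, because no vertex lies on three edges that separate the colors. Until then it stays in the bounded region cut off by that half-loop. Hence
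\begin{equation}\label{eqswitch}
N(r)=\text{the number of switches of $\xi$ strictly before it reaches }\{|z|=r\}.
\end{equation}

\begin{proposition}\label{proplaw}
For $n\ge10$, $c_n^+$ has the same law as a function $\hat c_n$ of $\sigma$ that satisfies
\[N(n/2)\le \hat c_n\le N(2n)+1.\]
\end{proposition}
\begin{proof}
By Lemma \ref{lemparity} with $G=B^+(0,n)$, we may take $\hat c_n=\sigma(0)+\min_v d_\sigma(v)$, the minimum being over terminal sites. A terminal site has modulus at least $n-3$. So a path to it crosses every half-loop counted by $N(n/2)$, which gives the lower bound.

For the upper bound we walk beside $\xi$. At the midpoint of each edge of $\xi$, choose the adjacent yellow hexagon if the side visited most recently is $\partial^-$, and the adjacent blue hexagon if it is $\partial^+$. The chosen hexagon lies in $D$, because the added yellow hexagons border only edges of $\partial^+$ and the added blue ones only edges of $\partial^-$. The first choice is the hexagon $0$. Successive choices are equal or adjacent, and their color changes only at switches. Before $\xi$ reaches radius $2n$, this walk leaves $B^+(0,n)$, and it can do so only from a terminal site. Stop it at that site and erase its loops. By \eqref{eqswitch}, the resulting path has at most $N(2n)$ color changes.
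\end{proof}

\begin{lemma}\label{lemcov}
For all $j\ge1$ and $k\ge0$,
\[EY_j^4\le C,\qquad |\Cov(Y_j,Y_{j+k})|\le Ce^{-ck}.\]
\end{lemma}
\begin{proof}
The first bound is the usual BK argument, and we may assume that $j$ is large. A half-loop counted by $Y_j$ reaches radius $e^{j-1}$ and has an endpoint on each side of the imaginary axis. So its diameter is at least $e^{j-1}-1$. The blue hexagons along it belong to one blue cluster of $\mathbf V^+$, which has diameter at least $e^j/3$ and meets $\{|z|\le e^j+1\}$. A cluster borders at most two half-loops, since these are nested.

Cover $\{|z|\le e^j+1\}$ by $O(\epsilon^{-2})$ disks of radius $\epsilon e^j$, and around each take the concentric annulus with radii $\epsilon e^j$ and $e^j/7$. Each of the above clusters crosses one of these annuli. By \eqref{eqone}, we can fix $\epsilon$ so that each annulus has a blue crossing with probability at most $1/2$. By the BK inequality \cite[Section 2.3]{Gri99}, it has $q$ disjoint blue crossings with probability at most $2^{-q}$. Thus $Y_j$ is at most twice a sum of boundedly many variables with geometric tails, and $EY_j^4\le C$.

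For the second bound, let $Y'$ be the number of half-loops that are counted by $Y_{j+k}$ and avoid $\{|z|\le e^j+2\}$. Whether a given curve is a half-loop depends only on the hexagons along it, so $Y'$ is independent of $Y_j$. If $Y'\ne Y_{j+k}$, some half-loop meets both $\{|z|\le e^j+2\}$ and $\{|z|\ge e^{j+k-1}\}$. By \eqref{eqone}, applied to the blue hexagons along it, this has probability at most $Ce^{-ck}$. Finally,
\[|\Cov(Y_j,Y_{j+k})|=|\Cov(Y_j,Y_{j+k}-Y')|\le\|Y_j\|_2\,\|Y_{j+k}\|_4\,P(Y'\ne Y_{j+k})^{1/4}.\qedhere\]
\end{proof}

\subsection{Chordal SLE$_6$}
Let $W$ be $\sqrt6$ times a standard Brownian motion, with probability $\mathbb P$ and expectation $\mathbb E$. For $z$ in the closed upper half-plane $\overline{\mathbb H}$, solve
\begin{equation}\label{eqloe}
\partial_tg_t(z)=\frac2{g_t(z)-W_t},\qquad g_0(z)=z,
\end{equation}
up to the time $T_z$ at which $g_t(z)-W_t$ reaches $0$. Put $K_t=\{z:T_z\le t\}$ and $H_t=\mathbb H\setminus K_t$.

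We recall some basic facts from \cite{RS05} and \cite[Chapters 4 and 6]{Law05}. The map $g_t:H_t\to\mathbb H$ is conformal, with $g_t(z)-z\to0$ at infinity, and its inverse extends continuously to $\overline{\mathbb H}$. The \textbf{trace} $\gamma(t)=g_t^{-1}(W_t)$ is continuous, unbounded, and constant on no interval. The domain $H_t$ is the unbounded component of $\mathbb H\setminus\gamma[0,t]$. For $a>0$, the curve $a\gamma(t/a^2)$ has the law of $\gamma$. For $x>0$, the time $T_x$ is finite and equals the hitting time of $[x,\infty)$ by $\gamma$, and symmetrically for $x<0$. By scaling, $\gamma$ visits both $(-\infty,0)$ and $(0,\infty)$ at arbitrarily small times.

Write $\tau(r):=\inf\{t:|\gamma(t)|=r\}$ and $\xi_j:=e^{-j}\xi$.

\begin{theorem}[Smirnov \cite{Smi01}; Camia and Newman {\cite[Theorem 5]{CN07}}]\label{thmconv}
For each $\rho>0$, the curves $\xi_j$ can be parametrized and coupled with $\gamma$ so that, almost surely, $\xi_j\to\gamma$ uniformly on $[0,\tau(\rho)]$.
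\end{theorem}

The statement in \cite{CN07} is convergence in law in any Jordan domain, for the uniform distance modulo parametrization. To get the form above, apply it to the half-disk of radius $2\rho$ with marked points $0$ and $2\rho i$, and use the locality of SLE$_6$ \cite[Section 6.3]{Law05} and Skorokhod's representation.

Uniform convergence alone does not tell us when $\xi_j$ touches the boundary. As in \cite{CN06} and \cite{JY19}, the three-arm bound supplies this information.

\begin{lemma}\label{lemtouch}
In the coupling of Theorem \ref{thmconv}, every subsequence has a further subsequence along which the following holds almost surely: if $0<t<\tau(\rho)$ and $\gamma(t)\in\mathbb R$, then $\xi_j(t_j)\in e^{-j}\partial D$ for some times $t_j\to t$. Moreover, almost surely $\gamma$ visits no real point twice.
\end{lemma}
\begin{proof}
Choose numbers $\eta_j\to0$ with $\eta_j\ge e^{-j}$ such that, with probability tending to $1$, $|\xi_j-\gamma|\le\eta_j$ on $[0,\tau(\rho)]$. Consider the annuli
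\[\{z:3\eta_j\le|z-x|\le\eta_j^{1/4}\},\qquad x\in\eta_j\mathbb Z\cap[-\rho,\rho].\]
Let $F_j$ be the event that one of them is crossed by two disjoint pieces of $\xi_j$ that avoid $e^{-j}\partial D$. The hexagons along two such pieces contain three disjoint monochromatic crossings: one to their left, one between them and one to their right. (Here we shrink the annulus by one lattice spacing at each end.) By \eqref{eqthree}, $\mathbb P(F_j)\le C\eta_j^{-1}\eta_j^{3/2}\to0$. By Borel--Cantelli, we can pass to a subsequence along which, almost surely for all large $j$, $F_j$ fails and $|\xi_j-\gamma|\le\eta_j$ on $[0,\tau(\rho)]$.

Suppose that $0<t<\tau(\rho)$ and $\gamma(t)\in\mathbb R$. Take the annulus whose center is nearest to $\gamma(t)$, and fix a small $\epsilon>0$. Since $\gamma$ is constant on no interval, for large $j$ the curve $\xi_j$ crosses this annulus during $(t-\epsilon,t)$ and again during $(t,t+\epsilon)$. As $F_j$ fails, one of these crossings meets $e^{-j}\partial D$. This proves the first claim.

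Two visits to the same real point during $(0,\tau(\rho))$ would likewise give four disjoint crossings. In their order from left to right, the middle two avoid $e^{-j}\partial D$, so $F_j$ would occur. Since $\rho$ is arbitrary, no real point is visited at two positive times. In particular $\{t>0:\gamma(t)=0\}$ has at most one element. Its law is scale invariant, so it is almost surely empty.
\end{proof}

\section{Switches of SLE$_6$}\label{secsle}
Define the switches of $\gamma$ as for $\xi$, with sides $(-\infty,0)$ and $(0,\infty)$. Since $\gamma$ is continuous and never returns to $0$, each compact subinterval of $(0,\infty)$ contains finitely many switches. For $j\in\mathbb Z$, let $\widetilde Y_j$ be the number of switches in $(\tau(e^{j-1}),\tau(e^j)]$. By scaling, this sequence is stationary.

Say that a sequence of random variables $Z_m$ \textbf{has rates $(\mu,\nu)$} if their means divided by $m$ tend to $\mu$ and their variances divided by $m$ tend to $\nu$. By the triangle inequality for standard deviations, adding a sequence that is bounded in $L^2$ preserves this property.

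\begin{proposition}\label{propsle}
The sequence $\widetilde S_m:=\widetilde Y_1+\dots+\widetilde Y_m$ has rates $(\mu,\nu)$.
\end{proposition}

For the proof we follow the position of $W_t$ between the images of the two ends of $K_t\cap\mathbb R$. Let
\[L_t:=\sup\{g_t(x):x<0,\ T_x>t\},\qquad R_t:=\inf\{g_t(x):x>0,\ T_x>t\},\]
so that $L_t\le W_t\le R_t$. For $t>0$, put
\[\Delta_t:=R_t-L_t,\qquad \ell_t:=\log\Delta_t,\qquad X_t:=\frac{W_t-L_t}{\Delta_t}\in[0,1].\]
The next lemma collects the routine Loewner calculus.

\begin{lemma}\label{lemX}
Almost surely, the following hold for $t>0$.
\begin{enumerate}[(a)]
\item $\max_{s\le t}|\gamma(s)|\le\Delta_t\le4\max_{s\le t}|\gamma(s)|$.
\item The processes $\ell$ and $X$ are continuous, $\ell$ is nondecreasing, and
\begin{equation}\label{eqsde}
dX_t=\Delta_t^{-1}dW_t+(1-2X_t)\,d\ell_t,\qquad d\langle X\rangle_t=3X_t(1-X_t)\,d\ell_t.
\end{equation}
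\item $X_t=0$ if and only if $\gamma(t)\in(-\infty,0)$, and $X_t=1$ if and only if $\gamma(t)\in(0,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $r=\max_{s\le t}|\gamma(s)|$, and let $K$ be the union of $K_t$ and its reflection in $\mathbb R$. By Schwarz reflection, $g_t$ maps $\mathbb C\setminus K$ conformally onto $\mathbb C\setminus[L_t,R_t]$. So $K$ has logarithmic capacity $\Delta_t/4$. Since $K$ lies in a disk of radius $r$ and is connected with diameter at least $r$, its capacity lies in $[r/4,r]$.

(b) The process $R$ is nondecreasing by \eqref{eqloe}. Given $s<t$, let $w=\max_{u\in[s,t]}|W_u-W_s|$. The solution of the Loewner equation that equals $R_s+w+\sqrt{t-s}$ at time $s$ stays at least $\sqrt{t-s}$ above $W$ until time $t$. Hence $R_t\le R_s+w+3\sqrt{t-s}$, and $R$ is continuous. Whenever $R_s>W_s$, the process $R$ follows the solution started from $R_s$ for a short time, so $dR=2\,dt/(R-W)$ on $\{R>W\}$. The set $\{R=W\}$ has Lebesgue measure zero, by the occupation times formula \cite[Corollary VI.1.6]{RY99} for the continuous semimartingale $R-W$, whose quadratic variation is $6t$. The same reasoning applies to $L$. Thus $(R-W)\,dR=(L-W)\,dL=2\,dt$ as measures on $(0,\infty)$, that is,
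\[(1-X)\,dR=-X\,dL=2\Delta^{-1}dt.\]
It follows that $dR=X\,d\Delta$, $dL=(X-1)\,d\Delta$ and $X(1-X)\,d\ell=2\Delta^{-2}dt$. Substituting into $dX=\Delta^{-1}(dW-dL-X\,d\Delta)$ gives \eqref{eqsde}.

(c) By symmetry we treat the right side only. If $W_t=R_t$, then $\gamma(t)=g_t^{-1}(R_t)=\max(K_t\cap\mathbb R)>0$. Conversely, suppose that $\gamma(t)=x>0$, and let $s=T_x\le t$. If $s<t$, then $x\notin\gamma[0,s]$ by Lemma \ref{lemtouch}. So $\gamma[0,s]$ joins $0$ to $(x,\infty)$ and cuts off a neighborhood of $x$ from infinity. This contradicts $\gamma(t)\in\overline{H_t}\subset\overline{H_s}$. Hence $T_x=t$, and $0\le R_u-W_u\le g_u(x)-W_u\to0$ as $u\uparrow t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propsle}]
For $\theta$ near $0$, consider the hypergeometric function
\[f(x):={}_2F_1\Big(\frac\theta\pi,\frac13-\frac\theta\pi;\frac23;x\Big).\]
It satisfies $f(0)=1$ and
\begin{equation}\label{eqode}
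\frac32x(1-x)f''+(1-2x)f'=\lambda f\quad\text{on }(-1,1),\qquad\text{where }\lambda:=\frac{\theta}{2\pi}-\frac{3\theta^2}{2\pi^2}.
\end{equation}
The coefficient of $x^n$ in its series is $O(n^{-4/3})$, uniformly for complex $\theta$ near $0$, and $f\equiv1$ when $\theta=0$. So $f$ is continuous on $[0,1]$, and $\log f(x)$ is analytic in $\theta$ near $0$ and bounded uniformly in $x\in[0,1]$. Gauss's summation formula \cite[Theorem 2.2.2]{AAR99} and the reflection formula give
\[f(1)=\frac{\Gamma(2/3)\Gamma(1/3)}{\Gamma(2/3-\theta/\pi)\Gamma(1/3+\theta/\pi)}=\cos\theta+\frac{\sin\theta}{\sqrt3}.\]
We take $h:=\log f(1)=\theta/\sqrt3-2\theta^2/3+O(\theta^3)$ as the parameter in place of $\theta$. Then $\theta=\sqrt3h+2\sqrt3h^2+O(h^3)$, and therefore
\begin{equation}\label{eqlambda}
\lambda=\lambda(h)=\mu h+\frac\nu2h^2+O(h^3).
\end{equation}

Let $u_m:=\inf\{t>0:\ell_t=m\}$, which is positive and finite by Lemma \ref{lemX}(a). Let $J_t$ be the number of switches in $(u_0,t]$. Put $U_t=X_t$ if the side last visited by $\gamma$ during $[0,t]$ is the left one, and $U_t=1-X_t$ otherwise. By Lemma \ref{lemX}(c), $U$ takes values in $[0,1)$ and is continuous except at switches, where it jumps from $1$ to $0$. For small $h<0$, define
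\[M_t:=e^{hJ_t-\lambda\ell_t}\,\frac{f(U_t)}{f(U_{u_0})},\qquad u_0\le t\le u_m.\]
This process is bounded. It is continuous at switches because $f(1)=e^hf(0)$. Between consecutive switches it is a local martingale, by It\^o's formula, \eqref{eqsde} and \eqref{eqode}; note that \eqref{eqsde} is unchanged when $(X,W)$ is replaced by $(1-X,-W)$. Optional stopping at the successive switches and bounded convergence give $\mathbb EM_{u_m}=1$. With $J=J_{u_m}$, this reads
\begin{equation}\label{eqmgf}
\mathbb E\,e^{hJ+Q(h)}=e^{m\lambda(h)},\qquad\text{where }Q(h):=\log f(U_{u_m})-\log f(U_{u_0}).
\end{equation}
Here $Q(0)=0$. By Cauchy's estimates, $Q$, $Q'$ and $Q''$ are bounded near $h=0$ by a deterministic constant that does not depend on $m$.

Differentiate \eqref{eqmgf} once and twice at $h<0$, and let $h\uparrow0$. Fatou's lemma applied to the second derivative shows that $\mathbb EJ^2<\infty$. Dominated convergence and \eqref{eqlambda} then give
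\[\mathbb E\big(J+Q'(0)\big)=\mu m,\qquad \Var\big(J+Q'(0)\big)+\mathbb EQ''(0)=\nu m.\]
So $J_{u_m}$ has rates $(\mu,\nu)$.

By Lemma \ref{lemX}(a), $u_m\le\tau(e^m)\le u_{m+2}$. Thus $|\widetilde S_m-J_{u_m}|$ is at most the number of switches in $(u_0,u_2]$ plus the number in $(u_m,u_{m+2}]$. By scaling, both have the law of $J_{u_2}\in L^2$, and the proposition follows.
\end{proof}

\begin{remark}
When $\ell$ is used as the clock, \eqref{eqsde} is, up to a linear time change, the equation of the diffusion $\hat J$ in \cite[Section 3]{JY19}. Accordingly, $1/f(1)=\sqrt3/\big(2\cos(\pi\sqrt{1/36-2\lambda/3})\big)$ is the moment generating function in \cite[Theorem 2]{JY19}, evaluated at $-\lambda$.
\end{remark}

\section{Scaling limit of the half-loop counts}\label{seclimit}
\begin{proposition}\label{propconv}
For each $k\ge0$, $(Y_j,Y_{j+k})\to(\widetilde Y_0,\widetilde Y_k)$ in distribution as $j\to\infty$.
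\end{proposition}
\begin{proof}
Take $\rho=e^{k+1}$. It suffices to prove almost sure convergence along the subsequences of Lemma \ref{lemtouch}. Within $(0,\tau(\rho))$, every time at which $\gamma$ visits a side is a limit of times at which $\xi_j$ visits the corresponding side. Conversely, every limit point of such times is a visit of $\gamma$ to that side, by uniform convergence and because $\gamma$ does not return to $0$.

Let $t<\tau(\rho)$ be a switch of $\gamma$, and let $s$ be the preceding visit to $\mathbb R$. Fix a small $\epsilon>0$. For large $j$, the curve $\xi_j$ visits exactly one side during $[s-\epsilon,s+\epsilon]$, no side during $[s+\epsilon,t-\epsilon]$, and exactly the opposite side during $[t-\epsilon,t+\epsilon]$. So it has exactly one switch within $\epsilon$ of $t$.

In the other direction, suppose that along some subsequence $\xi_j$ has switches $t_j\to t\in(0,\tau(\rho))$, with preceding boundary visits $s_j\to s$. Then $\gamma$ avoids $\mathbb R$ during $(s,t)$, which forces $s>0$. Also $\gamma(s)$ and $\gamma(t)$ lie on opposite sides. So $t$ is a switch of $\gamma$.

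The function $\tau$ is strictly increasing. Hence, for all but countably many $r$, it is continuous at $r$ and $\tau(r)$ is not a switch. By Fubini's theorem and scaling, this holds almost surely for each fixed $r$. For such $r<\rho$, the time at which $\xi_j$ first reaches radius $r$ tends to $\tau(r)$. Apply this to $r=e^{-1},1,\dots,e^k$. For large $j$, the curves $\xi_j$ and $\gamma$ then have equally many switches between their hitting times of any two of these radii, and \eqref{eqswitch} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secproof}
\begin{proof}[Proof of Theorem \ref{thmmain}]
Put $S_m=Y_1+\dots+Y_m$. By Proposition \ref{propconv} and the fourth moment bound of Lemma \ref{lemcov}, as $j\to\infty$,
\[EY_j\to\mathbb E\widetilde Y_0,\qquad \Cov(Y_j,Y_{j+k})\to a_k:=\Cov(\widetilde Y_0,\widetilde Y_k).\]
So $ES_m/m\to\mathbb E\widetilde Y_0$. The covariance bound of Lemma \ref{lemcov} gives $|a_k|\le Ce^{-ck}$ and, by dominated convergence in $k$,
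\[\frac{\Var(S_m)}m=\frac1m\sum_{j=1}^m\Var(Y_j)+2\sum_{k=1}^{m-1}\frac1m\sum_{j=1}^{m-k}\Cov(Y_j,Y_{j+k})\longrightarrow a_0+2\sum_{k\ge1}a_k.\]
Since $(\widetilde Y_j)$ is stationary, $\mathbb E\widetilde S_m/m$ and $\Var(\widetilde S_m)/m$ have these same two limits. By Proposition \ref{propsle}, $S_m$ therefore has rates $(\mu,\nu)$.

With $m=\lfloor\log n\rfloor$, Proposition \ref{proplaw} gives $S_{m-1}\le\hat c_n\le S_{m+2}+2$. So $\hat c_n-S_m$ is bounded in $L^2$, by Lemma \ref{lemcov}. As $c_n^+$ has the law of $\hat c_n$, this proves the limits for $Ec_n^+$ and $\Var(c_n^+)$.

Finally, let $n_k=2^{k^2}$. For each $\epsilon>0$, Chebyshev's inequality gives
\[P\big(|c_{n_k}^+-Ec_{n_k}^+|>\epsilon\log n_k\big)\le\frac{C}{\epsilon^2k^2}.\]
By Borel--Cantelli, $c_{n_k}^+/\log n_k\to\mu$ almost surely. If $n'\ge n+4$, then a path from $0$ to a terminal site of $B^+(0,n')$ must leave $B^+(0,n)$, so $c_n^+\le c_{n'}^+$. Thus $c_{n_{k-1}}^+\le c_n^+\le c_{n_{k+2}}^+$ whenever $k\ge2$ and $n_k\le n<n_{k+1}$. Since $\log n_{k+2}/\log n_{k-1}\to1$, we conclude that $c_n^+/\log n\to\mu$ almost surely.
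\end{proof}

\end{document}
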